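\documentclass{article}

\usepackage{amssymb,amsmath,theorem}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\def\punct{\refstepcounter{punct}\thepunct. }
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\F{\mathbb F}
\def\GL{\mathrm{GL}}
\def\Gr{\mathrm{Gr}}
\def\bGL{\mathbf{GL}}
\def\bGr{\mathbf{Gr}}
\def\bfP{\mathbf P}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\cU{\mathcal U}
\def\la{\langle}
\def\ra{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\sm{\smallskip}

\begin{document}

\begin{center}
\Large\bf
Compact subgroups and harmonic analysis on the semi-infinite
Grassmannian over a finite field
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small We give a short proof of Neretin's theorem on the semi-infinite
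Grassmannian over a finite field. It covers the invariant measure, the
decomposition of $L^2$ into irreducible representations, and the formula for
spherical functions. The starting point is that the symmetry group has a
transitive normal subgroup which is an increasing union of compact groups.
We need no Fredholm theory, no representation theory of $\GL(n,\F_q)$, and no
facts about orthogonal polynomials. We also show that the summands are pairwise
nonequivalent.}

\section{Results of the paper}

{\bf\punct The Grassmannian and the group.\label{ss:def}}
Let $V=\ell$ be the discrete linear space over $\F_q$ with a basis
$e_1,e_2,\dots$. Let $W=\ell^\diamond$ be the compact space of all formal sums
$\sum_{i\ge1} w_if_i$, and put $E=V\oplus W$. We write $\bGL$ for the group of
linear homeomorphisms of $E$; operators act on the right.

The Grassmannian $\bGr^0$ consists of the subspaces $L\subset E$ with
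\begin{equation}
\dim (L\cap W)=\dim E/(L+W)<\infty.
\label{eq:gr}
\end{equation}
Call this number $k(L)$ and put $\cO_k=\{L:k(L)=k\}$. The set $\cM:=\cO_0$
consists of the graphs of all linear maps $T:V\to W$, so
$\cM\simeq\F_q^{\infty\times\infty}$. The Borel structure on $\bGr^0$ comes from
the charts $\cM\sigma$, where $\sigma$ is a finite permutation of the vectors
$e_i$, $f_i$. Put
$$
\bGL^0=\{g\in\bGL:\ Vg\in\bGr^0\},\qquad \bfP=\{g\in\bGL^0:\ Wg=W\}.
$$

These are the objects introduced by Yu.~A.~Neretin in \cite{Ner}. Indeed, for
$L=Vg$ the numbers in (\ref{eq:gr}) are the dimensions of the kernel and the
cokernel of the block $V\to V$ of $g$. So $g\in\bGL^0$ means that this block has
index zero. Lemma \ref{l:group} shows that $\bGL^0$ is a group and that $\bGr^0$
is the orbit of $V$.

\sm

{\bf\punct The invariant measure.}
Put $\eta_n=\prod_{i=1}^n(1-q^{-i})$ for $0\le n\le\infty$.

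\begin{theorem}
\label{th:measure}
{\rm a)} Up to a factor, $\bGr^0$ carries exactly one nonzero finite
$\bGL^0$-invariant Borel measure $\mu$.

\sm

{\rm b)} With the normalization $\mu(\cM)=1$, it is the product measure on $\cM$,
and $\mu(\bGr^0)=\eta_\infty^{-1}$.

\sm

{\rm c)} The sets $\cO_k$ are the orbits of $\bfP$, and
$\mu(\cO_k)=q^{-k^2}\eta_k^{-2}$.
\end{theorem}

See Subsection \ref{ss:mu} for a), b) and Subsection \ref{ss:orbits} for c).

\sm

{\bf\punct The decomposition.}
The group $\bGL^0$ acts in $L^2=L^2(\bGr^0,\mu)$ by $\rho(g)F(L)=F(Lg)$.
For $L\in\bGr^0$, let $\Sigma_L$ be the set of $K\in\bGr^0$ such that $L\cap K$
is a hyperplane in both $L$ and $K$.

\begin{proposition}
\label{pr:nu}
The stabilizer of $L$ in $\bGL^0$ preserves exactly one Borel probability measure
$\nu_L$ on $\Sigma_L$.
\end{proposition}

The proof is in Subsection \ref{ss:nu}. The main theorem concerns the operator
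$$
\Delta F(L)=\int_{\Sigma_L}F(K)\,d\nu_L(K).
$$

\begin{theorem}
\label{th:main}
{\rm a)} $\Delta$ is bounded and self-adjoint in $L^2$, and commutes with $\rho$.

\sm

{\rm b)} $L^2$ is the orthogonal sum of the nonzero spaces
$\cH_j=\ker(\Delta-q^{-j})$, $j\ge0$. Thus the spectrum consists of the
eigenvalues $1,q^{-1},q^{-2},\dots$ and their limit point $0$.

\sm

{\rm c)} Each $\cH_j$ is an irreducible representation of $\bGL^0$.

\sm

{\rm d)} In every irreducible subrepresentation of $L^2$ the $\bfP$-fixed vectors
form a line. In $\cH_j$ this line is spanned by the following function of $k=k(L)$:
\begin{equation}
\varphi_j(k)=\sum_{i=0}^j\,\prod_{r=0}^{i-1}
\frac{(1-q^{r-j})(1-q^{k-r})}{1-q^{-r-1}}.
\label{eq:phi}
\end{equation}
\end{theorem}

We prove a) in Subsection \ref{ss:Delta} and b)--d) in Subsection \ref{ss:end}.
Term by term, (\ref{eq:phi}) is the series
${}_2\varphi_0(q^j,q^k;-;q^{-1};q^{-j})$. Hence $(-1)^jq^{j(j-1)/2}\varphi_j(k)$
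is, by definition, the Al-Salam--Carlitz polynomial $V_j^{(1)}(q^k,q^{-1})$.

These statements are Theorems 1.1, 1.3, 1.5 and Propositions 1.2, 1.4 of
\cite{Ner}. We do not discuss the flag spaces and double cosets that also appear
there. The next statement is announced without proof in
\cite[Subsection 5.2]{Ner}.

\begin{proposition}
\label{pr:noneq}
The representations $\cH_j$ are pairwise nonequivalent.
\end{proposition}

It is proved in Section \ref{s:noneq} and is not used elsewhere.

\sm

{\bf\punct Comparison with the original proof.}
The only earlier proof of the whole theorem known to us is that of \cite{Ner}.
From it we keep the sets $\cU_n$ with their maps to finite Grassmannians, the
two-step description of $\nu_L$, the treatment of $\Delta$ as a Markov operator,
and the plan of deducing irreducibility from a cyclic $\bfP$-fixed vector.
The simplifications are as follows.

\sm

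1) In \cite{Ner} the measure requires a theory of Fredholm operators, a theorem on
generators of $\bGL$, and a calculation with linear-fractional changes of charts.
We replace all this by one observation: $\cU_n$ is an orbit of a compact group
$\Gamma_n$, and $\bigcup\Gamma_n$ is normal in $\bGL$. Haar measure gives existence
and uniqueness, and normality gives invariance. The same groups identify the
$\bfP$-fixed vectors.

\sm

2) In \cite{Ner} cyclicity rests on the decomposition of functions on finite
Grassmannians and on the $q$-Hahn difference equation. Here it follows from a
dimension inequality (Lemma \ref{l:cyclic}).

\sm

3) In \cite{Ner} the solution of the radial spectral problem is quoted. Here the
eigenfunctions come from the $q$-Pascal rule, and completeness from one estimate
(Lemmas \ref{l:eigen} and \ref{l:complete}).

\sm

{\bf\punct Other related work.}

\sm

1) The operator (\ref{eq:three}) below also governs the coranks of random matrices
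over $\F_q$. Y.~Xu and X.~Zhu \cite{XZ} diagonalized it using its triangular action
on powers of $q^k$. For completeness they approximate the delta function at $k=0$
by partial sums of Euler's series for $\prod_{i\ge1}(1-q^{k-i})$. Lemma
\ref{l:complete} is the same idea with partial products in place of partial sums,
which shortens the estimate. N.~Lvov \cite{Lv} treats the analogous chain on
abelian $p$-groups by a two-step factorization and a triangular action on moments;
Lemma \ref{l:eigen} is of this kind.

\sm

2) The operators with open kernel and relatively compact image form a version of
the ideal used by J.~Tate \cite{Tate}. Unions of compact matrix groups over $\F_q$
are familiar from the Vershik--Kerov group $\mathrm{GLB}$, see \cite{GKV}.
B.~Poonen and E.~Rains \cite{PR} use finite subquotients to construct a measure on
maximal isotropic subspaces of a locally compact quadratic space.

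\sm

3) The exchange of two subspaces in Subsection \ref{ss:Delta} is Gelfand's trick.
The finite statement proved inside Lemma \ref{l:cyclic} is the known
nonsingularity of the $q$-Kneser matrix, cf. \cite{Del}.

\sm

{\bf\punct Notation and standard facts.}

--- $V_n=\mathrm{span}(e_1,\dots,e_n)$, $W_n=\mathrm{span}(f_1,\dots,f_n)$,
$E_n=V_n\oplus W_n$.

--- $R_n$ is the span of $e_i$, $i>n$, and $X_n$ is the closed span of $f_i$, $i>n$.
Thus $E=R_n\oplus E_n\oplus X_n$. We put $Y_n=E_n\oplus X_n$, and let $\GL(E_n)$
act trivially on $R_n\oplus X_n$.

--- $\Gr_n$ is the set of $n$-dimensional subspaces of $E_n$. The
$\GL(E_n)$-orbit of an ordered pair $Z,Z'\in\Gr_n$ is determined by
$\dim (Z\cap Z')$.

--- A homogeneous space of a compact metrizable group has a unique invariant Borel
probability measure. By Fubini's theorem, the fixed vectors in its $L^2$ are
constants.

\section{Compact subgroups and cells}

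{\bf\punct The groups $\Gamma_n$.}
Let $\Gamma_n$ consist of all $g\in\bGL$ with $X_n(g-1)=0$ and $E(g-1)\subset Y_n$.
With respect to $E=R_n\oplus E_n\oplus X_n$, these are the matrices
$$
\begin{pmatrix}1&*&*\\0&h&*\\0&0&1\end{pmatrix},\qquad h\in\GL(E_n),
$$
with arbitrary blocks $*$. Each entry of a product or an inverse depends on
finitely many entries. So $\Gamma_n$ is a compact group under entrywise
convergence. Let $N_n$ be its normal subgroup $h=1$; then $\Gamma_n=\GL(E_n)N_n$.

The groups $\Gamma_n$ increase; call their union $\Gamma$. The $X_n$ form a base of
neighborhoods of zero, and every compact subset of $E$ lies in some $Y_n$. Hence
$g\in\bGL$ lies in $\Gamma$ if and only if $g-1$ has open kernel and relatively
compact image. Therefore {\it $\Gamma$ is normal in $\bGL$}.

\sm

{\bf\punct Cells.}
For a subspace $Z\subset E_n$, let $[Z]$ be the set of subspaces $L\subset E$ with
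\begin{equation}
L\cap X_n=0,\qquad L+Y_n=E,\qquad (L\cap Y_n)+X_n=Z+X_n.
\label{eq:cell}
\end{equation}
If $Z\in\Gr_n$, we call $[Z]$ a {\it cell of level $n$}. Let $\cU_n$ be the union
of these cells. Clearly, $[Z]h=[Zh]$ for $h\in\GL(E_n)$. Also,
\begin{equation}
\text{any group of operators $u$ with $Y_n(u-1)\subset X_n$ preserves each $[Z]$,}
\label{eq:preserve}
\end{equation}
since it preserves $X_n$, $Y_n$ and $Z+X_n$.

\begin{lemma}
\label{l:cells}
{\rm a)} $[Z]$ is the $N_n$-orbit of $R_n\oplus Z$.

\sm

{\rm b)} If $\dim Z=n$, then $[Z]\subset\cO_k$, where $k=\dim(Z\cap W_n)$.
Otherwise $[Z]$ does not meet $\bGr^0$.

\sm

{\rm c)} $\cU_n=V\Gamma_n$, and these sets increase to $\bGr^0$. In particular,
$\bGr^0=V\Gamma$.
\end{lemma}

{\sc Proof.} a) The orbit lies in $[Z]$ by (\ref{eq:preserve}). Let $L\in[Z]$. Then
$L\cap Y_n$ is the graph of a linear map $Z\to X_n$; extend it to
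$\gamma:E_n\to X_n$. For each $i>n$ choose $y_i\in Y_n$ with $e_i+y_i\in L$. Define
$u\in N_n$ by $e_iu=e_i+y_i$ for $i>n$ and $zu=z+z\gamma$ for $z\in E_n$. The
subspace $(R_n\oplus Z)u$ of $L$ contains $L\cap Y_n$ and maps onto $E/Y_n$, so it
equals $L$.

\sm

b) The group $N_n$ preserves $W$, so we may take $L=R_n\oplus Z$. The numbers in
(\ref{eq:gr}) are then $\dim(Z\cap W_n)$ and $\dim E_n/(Z+W_n)$. They differ by
$\dim Z-n$.

\sm

c) The equality $\cU_n=V\Gamma_n$ follows from a). Any $L\in\bGr^0$ satisfies the
first two conditions (\ref{eq:cell}) for large $n$, because $L\cap W$ and $E/(L+W)$
are finite. Then $L\in\cU_n$ by b).
\hfill$\square$

\sm

{\bf\punct The action of $\bGL^0$.}
The set $\cM=\cU_0$ is the union of the $q^{n^2}$ cells $[Z]$ of level $n$ with
$Z\cap W_n=0$. Each of them is given by fixing the upper left $n\times n$ corner of
the matrix $T$. Any cell of level $n$ can be moved into $\cM$ by an element of
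$\GL(E_n)$, and this element permutes the cells of every higher level. It follows
that a cell is a finite union of cells of any higher level, that two cells are
nested or disjoint, and that cells separate points.

We take the cells as a base of a topology. On each chart this is the product
topology, so it gives the Borel structure of Subsection \ref{ss:def}. The action of
$\Gamma_n$ is jointly continuous: for $m\ge n$ it permutes the cells of level $m$,
and the open subgroup $\Gamma_n\cap N_m$ preserves each of them.

\begin{lemma}
\label{l:group}
$\bGL^0$ is the stabilizer of the set $\bGr^0$ in $\bGL$. It acts on this set
transitively and by homeomorphisms.
\end{lemma}

{\sc Proof.} If $Vg\in V\Gamma$, then $V\Gamma g=Vg\Gamma=V\Gamma$ by normality. The
converse is clear, and $\Gamma$ is already transitive. Let $Lg$ lie in a cell $B$
of level $n$. For large $m$ we have $L\in\cU_m$, $X_mg\subset X_n$ and
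$Y_mg\supset Y_n$. Then (\ref{eq:preserve}) applies to the group $g^{-1}N_mg$. So
$g$ maps the neighborhood $LN_m$ of $L$ into $B$.
\hfill$\square$

\section{The measures and the operator $\Delta$}

{\bf\punct The measure $\mu$.\label{ss:mu}}
The compact group $\Gamma_n$ is transitive on $\cU_n$. Let $\mu_n$ be the invariant
measure for which each cell of level $n$ has mass $q^{-n^2}$, so that
$\mu_n(\cM)=1$. By uniqueness, $\mu_{n+1}$ restricts to $\mu_n$ on $\cU_n$. Thus the
$\mu_n$ define a $\Gamma$-invariant measure $\mu$ on $\bGr^0$, and any finite
$\Gamma$-invariant measure $\mu'$ equals $\mu'(\cM)\,\mu$. The group $\Gamma_0$
acts on $\cM$ by all translations, so $\mu_0$ is the product measure. Next,
$$
\mu(\bGr^0)=\lim_{n\to\infty}q^{-n^2}\,\#\Gr_n
=\lim_{n\to\infty}\eta_{2n}\eta_n^{-2}=\eta_\infty^{-1}.
$$
Since $\Gamma$ is normal, the image of $\mu$ under any $g\in\bGL^0$ is
$\Gamma$-invariant. It has the same finite total mass, so it equals $\mu$. This
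proves Theorem \ref{th:measure}.a,b.

\sm

{\bf\punct The measures $\nu_L$.\label{ss:nu}}
Any $L\in\bGr^0$ has the form $Vg$, so $L$ is discrete and $E/L$ is compact. Choose
a Haar-random functional $\lambda$ in the compact dual space $L^*$, and put
$H=\ker\lambda$. Then choose a Haar-random $x\in E/H$, and let $K$ be the preimage of
$\F_qx$ in $E$. Almost surely $\lambda\ne0$ and $x\notin L/H$, so $H=L\cap K$ is a
hyperplane in both $L$ and $K$. Passing to a hyperplane lowers the difference of
the two dimensions in (\ref{eq:gr}) by one. Hence
\begin{equation}
\dim E/(H+W)=\dim(H\cap W)+1,
\label{eq:H}
\end{equation}
and $K\in\Sigma_L$. Let $\nu_L$ be the law of $K$. The construction uses no
coordinates, so {\it each $g\in\bGL^0$ sends $\nu_L$ to $\nu_{Lg}$}.

For $L=V$ we can identify $E/H$ with $\F_q\oplus W$ by means of $\lambda$. If
$x=(t,w)$, then
\begin{equation}
K=\{v+cw:\ v\in V,\ c\in\F_q,\ \lambda(v)=ct\}.
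\label{eq:K}
\end{equation}
This is continuous in $(\lambda,t,w)$ for $\lambda\ne0$, $w\ne0$. So the laws
$\nu_L$ are Borel measures.

It suffices to prove uniqueness for $L=V$. Let $\nu$ be any invariant probability
measure on $\Sigma_V$. Put $Q_n=\{Z\in\Gr_n:\dim(Z\cap V_n)=n-1\}$, and let $\cQ_n$
be the union of the corresponding cells. These cells have equal $\nu$-masses, since
the stabilizer of $V_n$ in $\GL(E_n)$ fixes $V$ and is transitive on $Q_n$. Each
$K\in\Sigma_V$ lies in $\cQ_n$ for all large $n$: its cell $[Z]$ satisfies
$Z\supset K\cap V_n$ and eventually differs from the cell $[V_n]$ of $V$. Therefore
$\nu(\cQ_n)\to1$, and for every cell $B$
$$
\nu(B)=\lim_{n\to\infty}\frac{\#\{Z\in Q_n:\ [Z]\subset B\}}{\#Q_n}.
$$
The right side does not depend on $\nu$. Proposition \ref{pr:nu} follows.

\sm

{\bf\punct Self-adjointness.\label{ss:Delta}}
For a cell $B$, the function $L\mapsto\nu_L(B)$ is $N_m$-invariant for all large
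$m$, hence locally constant. So
$$
\varkappa(A\times B)=\int_A\nu_L(B)\,d\mu(L)
$$
defines a finite $\bGL^0$-invariant measure on $\bGr^0\times\bGr^0$. Any two cells
$A$, $B$ of level $n$ are exchanged by some element of $\GL(E_n)$. Therefore
$\varkappa(A\times B)=\varkappa(B\times A)$. Such products form a countable base of
the topology, and any two are nested or disjoint. Hence {\it $\varkappa$ is
symmetric}, and both its marginals equal $\mu$. We get
$$
\|\Delta F\|^2\le\int|F(K)|^2d\varkappa(L,K)=\|F\|^2,\qquad
\la\Delta F,F'\ra=\int F(K)\overline{F'(L)}\,d\varkappa=\la F,\Delta F'\ra.
$$
Since $g$ sends $\nu_L$ to $\nu_{Lg}$, the operator $\Delta$ commutes with $\rho(g)$.
This proves Theorem \ref{th:main}.a.

\sm

{\bf\punct Functions of $k$.}
We identify a sequence $y(0),y(1),\dots$ with the function $y(k(L))$. Put
$$
Dy(k)=(1-q^{-k})\,y(k-1)+q^{-k}y(k),\qquad Sy(k)=y(k+1);
$$
the coefficient of $y(-1)$ is zero.

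\begin{lemma}
\label{l:radial}
$\Delta y=DSDy$.
\end{lemma}

{\sc Proof.} Let $L\in\cO_k$, and put $i=\dim(H\cap W)$. If $x\in(H+W)/H$, then
$k(K)=i+1$; otherwise $k(K)=i$. By (\ref{eq:H}) the first case has conditional
probability $q^{-i-1}$. So, given $H$, the mean of $y(k(K))$ is $Dy(i+1)=SDy(i)$.
Finally, $i=k$ if $\lambda$ vanishes on $L\cap W$, which has probability $q^{-k}$;
otherwise $i=k-1$.
\hfill$\square$

\sm

Written out, the lemma says
\begin{multline}
\Delta y(k)=(1-q^{-k})^2y(k-1)\\
+(2q^{-k}-q^{-2k}-q^{-2k-1})\,y(k)+q^{-2k-1}y(k+1).
\label{eq:three}
\end{multline}

{\bf\punct Orbits of $\bfP$.\label{ss:orbits}}
The compact group $\bfP\cap\Gamma_n$ contains $N_n$ and the stabilizer of $W_n$ in
$\GL(E_n)$. By Lemma \ref{l:cells} it is transitive on $\cO_k\cap\cU_n$ for
$n\ge k$. These sets increase to the $\bfP$-invariant set $\cO_k$. Hence $\cO_k$ is
an orbit of $\bfP$, and {\it every $\bfP$-fixed vector of $L^2$ is a function
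of $k$}.

By (\ref{eq:three}), the equality
$\varkappa(\cO_k\times\cO_{k+1})=\varkappa(\cO_{k+1}\times\cO_k)$ reads
$$
q^{-2k-1}\mu(\cO_k)=(1-q^{-k-1})^2\mu(\cO_{k+1}).
$$
Since $\mu(\cO_0)=1$, we obtain $\mu(\cO_k)=q^{-k^2}\eta_k^{-2}$. This proves
Theorem \ref{th:measure}.c. In particular, all polynomials in $q^k$ belong to $L^2$.

\section{Decomposition of $L^2$ and spherical functions}

Let $\xi$ be the indicator function of $\cM$. We show that $\xi$ is cyclic and that
it lies in the closed span of the eigenfunctions $\varphi_j$.

\sm

{\bf\punct A cyclic vector.}

\begin{lemma}
\label{l:cyclic}
The translates of $\xi$ span a dense subspace of $L^2$.
\end{lemma}

{\sc Proof.} It suffices to obtain the indicator of each cell $[Z_0]$,
$Z_0\in\Gr_n$. The $\GL(E_n)$-translates of $\xi$ vanish outside $\cU_n$ and are
constant on the cells of level $n$. As functions on $\Gr_n$, they are the
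indicators $\xi_U$ of the sets $\{Z:Z\cap U=0\}$, where $U\in\Gr_n$. Put
$$
\psi_d=\sum_{U:\ \dim(U\cap Z_0)=n-d}\xi_U,\qquad d=0,\dots,n.
$$
The value $\psi_d(Z)$ depends only on $r=\dim(Z\cap Z_0)$. If $Z\cap U=0$, then
$r+\dim(U\cap Z_0)\le n$. So $\psi_d(Z)=0$ for $r>d$. For $r=d$ we have
$\psi_d(Z)>0$: take a complement of $Z\cap Z_0$ in $Z_0$ and extend it to a
complement $U$ of $Z$ in $E_n$. By this triangularity, $\psi_0,\dots,\psi_n$ span all
functions of $r$. One of these is the indicator of $\{r=n\}=\{Z_0\}$.
\hfill$\square$

\sm

{\bf\punct Eigenfunctions.}

\begin{lemma}
\label{l:eigen}
The function $\varphi_j$ is a polynomial of degree exactly $j$ in $q^k$, and
$\Delta\varphi_j=q^{-j}\varphi_j$.
\end{lemma}

{\sc Proof.} The Gaussian binomial coefficient
$$
b_i(k)=\prod_{r=0}^{i-1}\frac{q^{k-r}-1}{q^{r+1}-1}
$$
has degree $i$ in $q^k$; put $b_{-1}=0$. The identity
$(q^k-1)\,b_i(k-1)=(q^{k-i}-1)\,b_i(k)$ gives $Db_i=q^{-i}b_i$. The $q$-Pascal rule
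is $Sb_i=q^ib_i+b_{i-1}$. By Lemma \ref{l:radial},
$$
\Delta b_i=q^{-i}b_i+q^{1-2i}b_{i-1}.
$$
So $\sum_{i=0}^jc_ib_i$ has eigenvalue $q^{-j}$ if
$c_{i+1}=q^{2i+1}(q^{-j}-q^{-i})\,c_i$ for $i<j$. For $c_0=1$ this sum is
(\ref{eq:phi}), and $c_j\ne0$.
\hfill$\square$

\begin{lemma}
\label{l:complete}
The vector $\xi$ lies in the closed span of the $\varphi_j$.
\end{lemma}

{\sc Proof.} The span contains all polynomials in $q^k$, in particular
$p_n(k)=\prod_{i=1}^n(1-q^{k-i})$. We have $p_n(0)=\eta_n$ and
$p_n(1)=\dots=p_n(n)=0$. For $k>n$ we have $|p_n(k)|\le q^{nk-n(n+1)/2}$. Therefore
$$
\|p_n-\eta_n\xi\|^2\le\eta_\infty^{-2}\sum_{k>n}q^{-k^2+2nk-n(n+1)}
=\eta_\infty^{-2}\,q^{-n}\sum_{r\ge1}q^{-r^2}.
$$
Since $\eta_n\ge\eta_\infty>0$, we get $p_n/\eta_n\to\xi$.
\hfill$\square$

\sm

{\bf\punct End of proof of Theorem \ref{th:main}.\label{ss:end}}
Let $\cH_j'\subset\cH_j$ be the closed span of the translates of $\varphi_j$. The
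spaces $\cH_j$ are mutually orthogonal. The closed invariant subspace
$\bigoplus\cH_j'$ contains $\xi$ by Lemma \ref{l:complete}, so it is all of $L^2$ by
Lemma \ref{l:cyclic}. This proves b) and shows that $\cH'_j=\cH_j$.

A $\bfP$-fixed vector of $\cH_j$ is a sequence $y$ with $\Delta y=q^{-j}y$. By
(\ref{eq:three}) it is determined by $y(0)$, so it is a multiple of $\varphi_j$.

The orthogonal projection onto a closed invariant subspace of $\cH_j$ commutes with
$\rho$. Hence it sends $\varphi_j$ to a $\bfP$-fixed vector, that is, to a multiple of
$\varphi_j$. Since $\varphi_j$ is cyclic in $\cH_j$, the projection is scalar on
$\cH_j$. This proves c).

Finally, any irreducible subrepresentation of $L^2$ has a nonzero projection to some
$\cH_j$. By Schur's lemma it is equivalent to $\cH_j$. This proves d).
\hfill$\square$

\section{Nonequivalence of the summands}
\label{s:noneq}

{\bf\punct The operator $\Delta$ as a weak limit.}
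Let $s_n\in\GL(E_n)$ exchange $e_n$ and $f_n$ and fix the other basis vectors.
Neretin \cite[Subsection 1.7]{Ner2} uses such transpositions to attach a canonical
intertwining operator to each unitary representation of $\bGL^0$. We compute it
directly for $\rho$.

\begin{lemma}
\label{l:limit}
The operators $\rho(s_n)$ converge weakly to $\Delta$.
\end{lemma}

{\sc Proof.} All these operators have norm at most $1$. So it suffices to check,
for cells $A$, $B$ of any level $n$, that
$$
\mu\{L\in A:\ Ls_{n+1}\in B\}=\varkappa(A\times B).
$$
Both sides are unchanged if we move $A$ and $B$ by the same element of $\GL(E_n)$.
Two elements of $\Gr_n$ have a common complement, so we may assume
$A,B\subset\cM$.

For a random $L\in A$, the corner of size $n+1$ of its matrix is
$\begin{pmatrix}T'&\alpha\\ \beta&t\end{pmatrix}$. Here $T'$ is fixed by $A$, while
the column $\alpha$, the row $\beta$ and the scalar $t$ are uniform and independent.
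The subspace $Ls_{n+1}$ lies in $\cM$ if and only if $t\ne0$. In that case its corner
of size $n$ is $T'-t^{-1}\alpha\beta$.

Now translate (\ref{eq:K}) by the matrix of $L$. A $\nu_L$-random $K$ lies in $\cM$
if and only if $t\ne0$. In that case its corner is $T'+t^{-1}\alpha\beta$, where
$\alpha$ and $\beta$ consist of the first $n$ coordinates of $\lambda$ and $w$. The
two distributions coincide.
\hfill$\square$

\sm

{\bf\punct Proof of Proposition \ref{pr:noneq}.}
Extend an intertwining operator $\cH_i\to\cH_j$ by zero to $L^2$. By Lemma
\ref{l:limit} it commutes with $\Delta$. So it vanishes if $i\ne j$.
\hfill$\square$

\end{document}
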